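# Hodge decomposition for compact complex manifolds with a global strongly pseudoconvex hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perri proved that the Frölicher spectral sequence of a compact complex manifold containing a global spherical shell degenerates at $E_1$. We prove that the sphere can be replaced by an arbitrary strongly pseudoconvex hypersurface. This gives one proof for Kato manifolds, Vaisman manifolds and locally conformally Kähler (lcK) manifolds with potential. It also covers all submanifolds and smooth branched covers of Kato manifolds, and a family of lcK manifolds that we construct in every dimension $n\ge3$. For Kato manifolds we determine the double complex of forms, and hence all Bott–Chern and Aeppli numbers.

## 1. Introduction

A compact connected complex manifold $X$ of dimension $n$ *satisfies the Hodge decomposition* if $b_k=\sum_{p+q=k}h^{p,q}$ for all $k$. Equivalently, its Frölicher spectral sequence degenerates at $E_1$. Ornea and Verbitsky conjectured that this holds for every compact lcK manifold; see [Per].

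### Previous results

The Hodge decomposition is classical for $n\le2$ [BHPV, IV.2]. It was proved by separate methods for:

- Vaisman manifolds, by Tsukada [Ts];
- lcK manifolds with potential, by Ornea and Verbitsky [OV, Corollary 31.28];
- Oeljeklaus–Toma manifolds, by Otiman and Toma [OT];
- Kato manifolds, by Perri [Per], after partial results in [IOPR].

A *Kato manifold* is a compact complex manifold containing a copy of a neighbourhood of the unit sphere of $\mathbb C^n$ such that the sphere does not disconnect it [Ka1].

Perri also computed the Hodge numbers of Kato manifolds. He computed their Bott–Chern numbers when $p$ or $q$ is $0$ or $n$, and when $p,q\ge2$ and $p+q\le n-1$. Stelzig and Wilson [SW] proved that surfaces and Vaisman manifolds satisfy the *$dd^c+3$ condition*: their double complex of forms is a sum of squares, dots and zigzags of length three. This is stronger than the Hodge decomposition.

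### New results

A *global strongly pseudoconvex hypersurface* (GSPH) in $X$ is a smooth compact connected strongly pseudoconvex real hypersurface $\Sigma$ such that $X\setminus\Sigma$ is connected. For surfaces this notion is studied in [Ka2, FFR].

**Theorem A.** *Every compact complex manifold containing a GSPH satisfies the Hodge decomposition.*

No metric hypothesis is made. Perri's theorem is the case of the round sphere. Theorem A also contains the first two results listed above. Indeed, an lcK manifold with potential has a proper potential on an infinite cyclic cover [OV], and some component of a regular level set projects to a GSPH.

**Corollary B.** *Let $X$ contain a GSPH, and let $Z\to X$ be a holomorphic map with finite fibres from a compact complex manifold. Then $Z$ satisfies the Hodge decomposition. In particular, so do all compact complex submanifolds and smooth finite branched covers of Kato manifolds.*

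For $n\ge3$, a GSPH determines a germ $(S,x)$ of a normal isolated singularity, which we call its *vertex* (§2). We call the vertex *pure* if it has a resolution, biholomorphic outside $x$, whose fibre $G$ over $x$ has $H^k(G)$ pure of weight $k$ for all $k$. Smooth points and cones over projective manifolds are pure.

**Theorem C.** *Let $n\ge3$.*

1. *If $X$ contains a GSPH with pure vertex, then $X$ satisfies the $dd^c+3$ condition.*
2. *Let $X$ be a Kato manifold. For $k\ne1,2n-1$, the Frölicher filtration defines a pure Hodge structure of weight $k$ on $H^k(X)$. The double complex of $X$ consists of squares, dots and exactly two zigzags of length three. One has $h^{p,q}_{BC}=h^{p,q}$ in all bidegrees except the following three:*
$$h^{0,1}_{BC}=0,\qquad h^{1,1}_{BC}=h^{1,1}+1,\qquad h^{n-1,n}_{BC}=1 .$$

Together with Perri's Hodge numbers and the duality $h_A^{p,q}=h_{BC}^{n-p,n-q}$, this gives all Bott–Chern and Aeppli numbers of Kato manifolds.

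The next result shows that Theorem A proves cases of the conjecture outside the classes listed above, even up to bimeromorphic equivalence.

**Theorem D.** *For every projective manifold $Z$ of dimension $n-2\ge1$, there is a compact non-Kähler lcK $n$-fold $X$ that contains a GSPH with pure vertex and has a dominant meromorphic map to $Z$. It is not bimeromorphic to an lcK manifold with potential or to an Oeljeklaus–Toma manifold. If $h^{p,0}(Z)\neq0$ for some $p>0$, it is not bimeromorphic to a Kato manifold either.*

We do not prove the conjecture for arbitrary lcK manifolds.

### Method

As in [Ka1], we cut $X$ along $\Sigma$ and fill in the concave end, which produces a contraction $\gamma$. As in [Ma, Per], Mayer–Vietoris then leads to the operator $1-\gamma^*$. Perri's proof uses the vanishing of the intermediate Dolbeault cohomology of a spherical shell, and this fails for general $\Sigma$.

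We instead separate the cohomology of the filling into a mixed Hodge part and a remainder. The main step is Proposition 3.2, which uses the Chern–Levine–Nirenberg inequality to show that $1-\gamma^*$ is invertible on the remainder. It follows that, after a reduction step, the de Rham complex of $X$ is filtered quasi-isomorphic to a mixed Hodge complex.

**Conventions.** In §§2–5 we assume $n\ge3$. A bar denotes the closure of a relatively compact domain. Maps and forms on a compact set are germs defined on a neighbourhood of it. We write $A(V)$ for the complex of smooth complex-valued forms on $V$, and $F$ for the filtration by holomorphic degree. "Psh" means plurisubharmonic.

## 2. Filling the hypersurface

### The contraction

Choose a strictly psh defining function $r$ of $\Sigma$. Cutting $X$ along $\Sigma$ gives a compact connected manifold $Q$ with two boundary components $\Sigma_\pm$. We have $Q=\{r\le0\}$ near $\Sigma_+$ and $Q=\{r\ge0\}$ near $\Sigma_-$. The associated infinite cyclic cover is $\tilde X=\bigcup_{m\in\mathbb Z}\tau^mQ$, where the deck transformation $\tau$ sends $\Sigma_+$ to $\Sigma_-$.

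Since $n\ge3$, the filling theorem of Rossi and Andreotti–Siu [Ro, AS] identifies a collar of $\Sigma$ with a boundary collar of a normal Stein domain $S$ with finitely many singular points. By Hartogs' theorem, $S$ is unique. For $m\geq 1$, glue $S$ along $\tau^m\Sigma_+$ to form
$$\bar S_m=Q\cup\tau Q\cup\dots\cup\tau^{m-1}Q\cup S .$$
This normal space is strongly pseudoconvex, with boundary $\Sigma_+$. By uniqueness of the filling, its Remmert reduction is a map $\pi_m:\bar S_m\to\bar S$ equal to the identity on the boundary collar. It has connected fibres and is biholomorphic outside finitely many points of $S$.

Let $\gamma:\bar S\to S$ be the restriction of $\pi_1$ to the inner copy of $\bar S$. By the identity theorem, $\pi_{m+1}$ is obtained by applying $\pi_1$ to the last two pieces of $\bar S_{m+1}$ and then applying $\pi_m$. Hence $\pi_m=\gamma^m$ on the inner copy of $\bar S$, and the $\pi_m$ glue to a holomorphic map
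$$\Phi:\bigcup_{m\ge0}\tau^mQ\to\bar S,\qquad \Phi\tau=\gamma\Phi .$$

The set $\gamma(\bar S)$ is compact in $S$. By Montel's theorem and the maximum principle, there is $\kappa<1$ such that
$$\operatorname{diam}f(\gamma\bar S)\le\kappa\operatorname{diam}f(S)$$
for all bounded holomorphic $f$ on $S$. Such functions separate points. Therefore the nested compact sets $\gamma^m(\bar S)$ shrink to a point $x$ fixed by $\gamma$. The germ $(S,x)$ is the *vertex*.

### A normal form

We call $(X,\Sigma)$ *normalized* if the following hold for some embedding $(S,x)\subset(\mathbb C^l,0)$.

- **(a)** $S$ is cut out by $|z|<\varepsilon$, the set $\bar S\setminus0$ is smooth, and $\bar S$ is homeomorphic to the cone over $\Sigma$ with apex $0$.
- **(b)** $|\gamma(z)|\le|z|/2$ on $\bar S$.
- **(c)** $\pi_1$ is biholomorphic over $\bar S\setminus0$.

**Lemma 2.1.** *There are a finite unramified cover $X_\nu\to X$ and a modification $X_\nu\to X'$, biholomorphic outside finitely many points of a manifold $X'$, such that $X'$ has a normalized GSPH with the same vertex.*

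*Proof.* Let $P\subset S$ be the finite set of singular points and of points over which $\pi_1$ is not biholomorphic. Embed the vertex and put $B_t=\{|z|<t\}\subset S$.

Choose $\varepsilon_0$ so small that the $B_t$ with $t\le2\varepsilon_0$ have the conical structure in (a), and
$$\gamma^j(B_{\varepsilon_0})\cap P\subset\{0\}\quad\text{for all }j\ge0 .$$
This is possible because $\gamma^j\to0$ uniformly and $\gamma(0)=0$. It implies that each $\gamma^\nu$ is injective on $B_{\varepsilon_0}\setminus\gamma^{-\nu}(0)$.

The coordinates of $\gamma^\nu$ vanish at $0$ and tend uniformly to zero on $B_{2\varepsilon_0}$. By the open mapping theorem, they can be written as $\sum z_if_i$ with $f_i\to0$ uniformly on $B_{\varepsilon_0}$. So for large $\nu$,
$$|\gamma^\nu(z)|\le|z|/2\ \text{ on }B_{\varepsilon_0},\qquad \gamma^\nu(\bar S)\subset B_{\varepsilon_0/2}.$$
Choose $\varepsilon\in(\varepsilon_0/2,\varepsilon_0)$ such that $\pi_\nu$ is biholomorphic over $\partial B_\varepsilon$. This boundary is connected because $S$ is normal.

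The hypersurface $\Sigma'=\pi_\nu^{-1}(\partial B_\varepsilon)$ lies in the interior of $Q\cup\dots\cup\tau^{\nu-1}Q$ and separates its two boundary components. It is therefore a GSPH in $X_\nu=\tilde X/\langle\tau^\nu\rangle$, with filling $B_\varepsilon$. Let $Q'$ be the region between $\Sigma'$ and $\tau^\nu\Sigma'$. The new reduction map $Q'\cup B_\varepsilon\to\bar B_\varepsilon$ equals $\Phi$ on $Q'$ and $\gamma^\nu$ near the inner copy of $\bar B_\varepsilon$. Thus (a) and (b) hold.

Consider a positive-dimensional fibre of this map over a point $z\ne0$. It is connected, so by the injectivity of $\gamma^\nu$ noted above it cannot meet the inner copy of $\bar B_\varepsilon$. It therefore lies in the interior of $Q'$. There are finitely many such fibres, and each contracts to a smooth point. Contracting them gives $X'$, which also satisfies (c). ∎

We recall some results of Stelzig [St1, St2]. The double complex of a compact complex manifold is a direct sum of squares and zigzags, and zigzags of length one are called dots.

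- **(Z1)** The Frölicher spectral sequence degenerates at $E_1$ if and only if all zigzags have odd length.
- **(Z2)** Odd zigzags are indexed by triples $(p,q;k)$. The zigzag $(p,q;k)$ has length $2|p+q-k|+1$ and multiplicity $\dim \mathrm{Gr}_F^p\mathrm{Gr}_{\bar F}^qH^k$.
- **(Z3)** For a holomorphic surjection between compact manifolds of equal dimension, every zigzag of the target occurs in the source. Blowing up a projective submanifold adds no zigzags other than dots.

**Lemma 2.2.** *Every zigzag of $X$ of length greater than one occurs in $X'$.*

*Proof.* By Hironaka's Chow lemma [Hi], $X_\nu$ is dominated by a manifold obtained from $X'$ by blowing up smooth centres lying over finitely many points. These centres are projective. Now apply (Z3). ∎

By (Z1), it suffices to prove Theorem A for normalized $(X,\Sigma)$. **We assume that $(X,\Sigma)$ is normalized throughout §§3–4.**

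## 3. The contraction estimate

### Resolutions

Let $\rho':Y'\to S$ be a resolution, biholomorphic outside $0$, such that $E'=\rho'^{-1}(0)$ is a simple normal crossing (snc) divisor with projective components. If $0$ is a smooth point, we take its blow-up.

Put $\bar M=Q\cup Y'$. The map $\pi_1$ induces $\mu:\bar M\to\bar S$, with $\mu=\gamma\rho'$ on $Y'$. By (c), $\mu$ is biholomorphic outside $D=\mu^{-1}(0)$. The set $D$ contains $E'$ and need not be a divisor.

By [Hi] and resolution of singularities, there is a composition of blow-ups $\rho:Y\to S$, with centres over $0$, such that $Y$ is smooth, $E=\rho^{-1}(0)$ is an snc divisor, and $Y$ dominates both $M$ and $Y'$. We obtain holomorphic maps
$$a:\bar Y\to\bar M,\qquad b:\bar Y\to\bar Y'\subset M,\qquad \mu a=\rho,\quad \mu b=\gamma\rho .$$
They identify $\partial Y=\Sigma$ with $\Sigma_+$ and $\Sigma_-$ respectively. Both send $E$ into $D$, and for both the preimage of $E'$ lies in $E$.

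### Cohomology of pairs

For a morphism $f$ of filtered complexes, put $\operatorname{fib}(f)=\operatorname{Cone}(f)[-1]$. We call $f$ an *equivalence* if each $\mathrm{Gr}_F^pf$ is a quasi-isomorphism.

Let $G$ be a compact Moishezon analytic subset of a complex manifold $V$, for example a fibre of a modification. Choose a proper hypercovering $G^{[\bullet]}\to G$ by projective manifolds [De, §6.2]. Let $R(G)$ be the total complex of $A(G^{[\bullet]})$, and define
$$N(V,G)=\operatorname{fib}\big(A(V)\to R(G)\big),\qquad H^{p,q}(V,G)=H^{p+q}\big(\mathrm{Gr}_F^pN(V,G)\big).$$
These are the hypercohomology groups of the Du Bois complexes of the pair. We use three standard properties; see [DB], [PS, Chapter 7] and, for analytic spaces, [GN, §4].

- **(D1)** The groups are independent of the hypercovering, and are contravariant for holomorphic maps of pairs.
- **(D2)** If $G$ is an snc divisor, then $\alpha\mapsto(\alpha,0)$ induces a natural isomorphism $H^q(V,\Omega^p(\log G)(-G))\cong H^{p,q}(V,G)$. Here $\Omega^p(\log G)(-G)$ is the sheaf of holomorphic forms whose pullback to each component of $G$ vanishes.
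- **(D3)** A proper modification $f:V'\to V$ of manifolds, biholomorphic outside $G$, induces isomorphisms $H^{p,q}(V,G)\cong H^{p,q}(V',f^{-1}G)$.

These properties pass to germs along $\bar M$ and $\bar Y$ by taking direct limits.

We need (D3) only for resolutions of $S$, where it also follows from Deligne's theory. By Artin's algebraization theorem [Ar], the vertex is a germ of a projective variety that is smooth elsewhere. Near their central fibres, its resolutions therefore extend compatibly to compact Moishezon manifolds $V^c$. The cone of $f^*$ depends only on the germ along $G$, and $H^{p,q}(V^c,G)=\mathrm{Gr}_F^pH^{p+q}(V^c,G)$. So (D3) follows from excision.

### The operator $T$

Put
$$\mathcal H^{p,q}=H^{p,q}(Y,E)=H^q\big(Y,\Omega^p(\log E)(-E)\big).$$
Both $a$ and $b$ induce maps $H^{p,q}(M,D)\to\mathcal H^{p,q}$, and $a^*$ is bijective by (D3). Define
$$T=b^*(a^*)^{-1}:\mathcal H^{p,q}\to\mathcal H^{p,q}.$$

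The space $\mathcal H^{p,0}$ is Fréchet. For $q>0$, the space $\mathcal H^{p,q}$ is finite-dimensional, because $S$ is Stein and higher direct images under $\rho$ are supported at $0$. Thus $\bar\partial$ has closed range in every degree. Serre duality [Se] then identifies the continuous dual of $\mathcal H^{p,q}$ with
$$H_c^{n-q}\big(Y,\Omega^{n-p}(\log E)\big),\qquad \langle\alpha,\beta\rangle=\int_Y\alpha\wedge\beta .$$
We represent classes by smooth $\bar\partial$-closed forms with values in these vector bundles. We also regard these as forms on $S\setminus0$.

**Lemma 3.1.** *For such $\alpha,\beta$ and all $m\ge1$,*
$$\langle T^m\alpha,\beta\rangle=\int_{S\setminus\gamma^{-m}(0)}(\gamma^m)^*\alpha\wedge\beta .$$

*Proof.* Each $\gamma^j$ is generically injective, so $\rho^{-1}\gamma^j\rho$ is a meromorphic self-map of $Y$. Resolve these maps for $j\le m$. This gives a projective modification $u_0:V\to Y$ and holomorphic maps $u_j:V\to Y$ with $\rho u_j=\gamma^j\rho u_0$. We may assume that $G=u_0^{-1}(E)$ is an snc divisor.

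We have $u_j(G)\subset E$. Also $bu_j=au_{j+1}$, because this holds on a dense open set. By (D1), $u_j^*T=u_{j+1}^*$ as maps to $H^{p,q}(V,G)$. Hence $u_0^*T^m=u_m^*$. Use (D2) and pair both sides with $u_0^*\beta$, which has compact support and logarithmic poles along $G$. ∎

**Proposition 3.2.** *For all $p,q$, the operator $1-T$ is a topological automorphism of $\mathcal H^{p,q}$.*

*Proof.* **Step 1: a Kähler metric on $S\setminus0$ with bounded potential.** Let $E_i$ be the components of $E$, with canonical sections $s_i$ of $\mathcal O(E_i)$. Since $\rho$ is a composition of blow-ups over $0$, some divisor $-\sum c_iE_i$ with all $c_i>0$ is $\rho$-ample. As $S$ is Stein, we can choose Hermitian metrics with $|s_i|\le1$ such that
$$i\partial\bar\partial\sum_i c_i\log|s_i|^2$$
extends from $\bar Y\setminus E$ to a Kähler form $\omega_Y$ on $\bar Y$.

This positivity persists for all real vectors close to $(c_i)$. Choose a basis $(c_i^{(j)})$ consisting of such vectors, with positive entries. For $\epsilon>0$ put
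$$v_j=\sum_ic_i^{(j)}\log|s_i|^2,\qquad \phi=\sum_je^{\epsilon v_j},\qquad \omega=i\partial\bar\partial\phi .$$
The function $\phi$ is continuous, bounded and psh, and it vanishes on $E$. So it descends to a continuous function on $\bar S$.

Put $|s|=\prod|s_i|$ and
$$\eta=\omega_Y+\sum_i i\partial\log|s_i|^2\wedge\bar\partial\log|s_i|^2 .$$
Let $L=2\max c_i^{(j)}$. Since the matrix $(c_i^{(j)})$ is invertible, on $Y\setminus E$ we have
$$\omega=\sum_je^{\epsilon v_j}\big(\epsilon\, i\partial\bar\partial v_j+\epsilon^2\,i\partial v_j\wedge\bar\partial v_j\big)\ \ge\ c_\epsilon|s|^{L\epsilon}\eta$$
for some $c_\epsilon>0$. Hence $|\cdot|_\omega\le C|s|^{-nL\epsilon}|\cdot|_\eta$ on forms of every degree.

Smooth forms and the logarithmic generators of $\Omega^1(\log E)$ are locally bounded for $\eta$. Thus, for $\alpha,\beta$ as in Lemma 3.1, $|\alpha|_\eta\le C|s|$ on compact subsets of $Y$, and $|\beta|_\eta\le C$.

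The functions $z_i\circ\rho$ have common zero set $E$. By the Nullstellensatz, there is $\delta>0$ with
$$C^{-1}|z|\le|s|\le C|z|^{3\delta}.$$
Fix $\epsilon=\delta/(nL)$. Then
$$|\alpha|_\omega\le C|z|^{2\delta}\quad\text{for }|z|\le\varepsilon/2,\qquad |\beta|_\omega\le C|z|^{-\delta}. \tag{1}$$

**Step 2: decay of the iterates.** The pointwise argument below is the one used to bound cohomological actions by dynamical degrees; compare [Di].

Put $\omega_m=(\gamma^m)^*\omega$. At a point $z\notin\gamma^{-m}(0)$, choose an $\omega$-orthonormal frame that diagonalizes $\omega_m$, with eigenvalues $\lambda_i\ge0$. Write $\lambda_I=\prod_{i\in I}\lambda_i$. For $|I|=p$ and $|J|=q$, the $(I,\bar J)$ coefficient of $(\gamma^m)^*\alpha$ is bounded by
$$C|\alpha|_\omega(\gamma^mz)\sqrt{\lambda_I\lambda_J}\le C|\alpha|_\omega(\gamma^mz)(\lambda_I+\lambda_J).$$
By (1) and (b), $|\alpha|_\omega(\gamma^mz)\,|\beta|_\omega(z)\le C2^{-2\delta m}$. Therefore
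$$\big|(\gamma^m)^*\alpha\wedge\beta\big|\le C2^{-2\delta m}\big(\omega_m^p\wedge\omega^{n-p}+\omega_m^q\wedge\omega^{n-q}\big), \tag{2}$$
with $C$ independent of $m$ and $z$.

The potential $\phi\circ\gamma^m\circ\rho$ of $\omega_m$ is continuous on $Y$ and psh outside a proper analytic subset. It is therefore psh on $Y$. It is also bounded by $\sup\phi$, independently of $m$.

The Chern–Levine–Nirenberg inequality [Dem, III.3.3] bounds the mass of a product $\bigwedge_{j=1}^n i\partial\bar\partial\psi_j$ of bounded psh functions on a fixed compact set by $C\prod\|\psi_j\|_\infty$. So the integral of the bracket in (2) over $\operatorname{supp}\beta$ is bounded independently of $m$. Lemma 3.1 gives
$$|\langle T^m\alpha,\beta\rangle|\le C(\alpha,\beta)\,2^{-2\delta m}. \tag{3}$$

**Step 3: inversion.** The operator $T$ is continuous. For $q>0$ this is automatic. For $q=0$ it follows from the closed graph theorem, since $T\alpha=\gamma^*\alpha$ on a dense open set.

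By (3), the sequence $2^{2\delta m}T^m\alpha$ is weakly bounded, hence bounded. So $T^m\alpha\to0$, and $\sum_mT^m\alpha$ converges. This series inverts $1-T$, and the inverse is continuous by the open mapping theorem. ∎

## 4. Proof of Theorem A

### Two mixed Hodge complexes

Recall that a real mixed Hodge complex has a real weight filtration $W$ and a filtration $F$ such that, for each $m$, the differential of $\mathrm{Gr}^W_m$ is strict for $F$ and $H^k(\mathrm{Gr}^W_m)$ is pure of weight $k+m$. Its cohomology carries a mixed Hodge structure, and the spectral sequence of $F$ degenerates at $E_1$ [De, 8.1.9]. The fibre of a morphism of such complexes, with the mixed cone weight filtration, is again such a complex. The resulting long exact sequence is one of mixed Hodge structures [PS, Theorem 3.22].

For an snc divisor $G\subset V$, let $A(V,\log G)$ be Burgos's logarithmic complex [Bu]. It is locally generated over smooth forms by $\log|w_i|$, $dw_i/w_i$ and $d\bar w_i/\bar w_i$, where $G=\{\prod w_i=0\}$. Its weight filtration gives weight one to these generators, and $W_0=A(V)$.

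This is the complex of sections of a complex of fine sheaves with a real structure. It is functorial for holomorphic maps under which the preimage of the target divisor lies in the source divisor. Burgos's theorem says that the inclusion of $\Omega^\bullet(\log G)$ in this complex of sheaves is a bifiltered quasi-isomorphism for $(W,F)$. To keep the filtrations finite, we replace the complex by its subcomplex $W_n$, which has the same properties.

Define the pushouts
$$\Lambda_M=\frac{A(\bar M,\log E')\oplus R(D)}{A(\bar M)},\qquad \Lambda_Y=\frac{A(\bar Y,\log E)\oplus R(E)}{A(\bar Y)},$$
where the denominators are embedded antidiagonally. These are versions of the usual mixed Hodge complex of a link; compare [DH].

By construction, the natural map
$$N(\bar M,D)\longrightarrow\operatorname{fib}\big(A(\bar M,\log E')\to\Lambda_M\big) \tag{4}$$
is an equivalence, and likewise for $Y$.

Choose the hypercovering of $E$ to refine the pullbacks, by both $a$ and $b$, of the hypercovering of $D$. Then $a$ and $b$ both lift to the hypercoverings. They induce chain maps $a^*,b^*:\Lambda_M\to\Lambda_Y$ compatible with (4).

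**Lemma 4.1.** *$\Lambda_M$ and $\Lambda_Y$ are real mixed Hodge complexes, and $a^*,b^*$ are morphisms of such complexes.*

*Proof.* There is an exact sequence
$$0\to R(D)\to\Lambda_M\to A(\bar M,\log E')/A(\bar M)\to0. \tag{5}$$
For $j\ge0$, let $W_{-j}\Lambda_M$ be the part of $R(D)$ of simplicial degree at least $j$. For $m\ge0$, let $W_m\Lambda_M$ be the image of $W_mA(\bar M,\log E')\oplus R(D)$. The two definitions agree in weight zero.

For $j\ge0$ we have $\mathrm{Gr}^W_{-j}=A(D^{[j]})[-j]$. For $m>0$, Burgos's theorem and the Poincaré residue identify $\mathrm{Gr}^W_m$, up to equivalence, with $A(E'^{(m)})(-m)[-m]$. Here $E'^{(m)}$ is the disjoint union of the $m$-fold intersections of components of $E'$, and $(-m)$ is the Tate twist.

All the manifolds $D^{[j]}$ and $E'^{(m)}$ are projective, so the graded pieces have the required properties. The same argument applies to $\Lambda_Y$. The pullbacks preserve $W$, $F$ and the real structures. ∎

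### Comparison with the forms on $X$

**Theorem 4.2.** *Let $(X,\Sigma)$ be normalized. Then $A(X)$ is connected by real equivalences to the mixed Hodge complex*
$$K=\operatorname{fib}\big(a^*-b^*:\Lambda_M\to\Lambda_Y\big).$$
*Consequently the Frölicher spectral sequence of $X$ degenerates at $E_1$. Moreover, the Frölicher filtration on $H^k(X)$ is the Hodge filtration of a real mixed Hodge structure, and*
$$\cdots\to H^{k-1}(\Lambda_Y)\to H^k(X)\to H^k(\Lambda_M)\to H^k(\Lambda_Y)\to\cdots \tag{6}$$
*is an exact sequence of mixed Hodge structures.*

*Proof.* Put
$$K_Q=\operatorname{fib}\big(a^*-b^*:A(Q)\to A(\Sigma)\big),$$
$$K_{\log}=\operatorname{fib}\big(a^*-b^*:A(\bar M,\log E')\to A(\bar Y,\log E)\big).$$
Here $A(Q)$ and $A(\Sigma)$ consist of germs of forms on neighbourhoods in the ambient complex manifolds. We show that the three natural maps
$$A(X)\longrightarrow K_Q\longleftarrow K_{\log}\longrightarrow K$$
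are equivalences. The short exact sequences below are exact in each holomorphic degree, and so remain exact on $\mathrm{Gr}_F$.

**The first map.** A form on $X$ is a form near $Q$ whose germs along $\Sigma_+$ and $\Sigma_-$ agree. Using a cutoff function for surjectivity, we get the exact sequence
$$0\to A(X)\to A(Q)\xrightarrow{a^*-b^*}A(\Sigma)\to0 .$$
So $A(X)\to K_Q$ is an equivalence.

**The second map.** Write $A_c$ for compactly supported sections. Both $a^*$ and $b^*$ map the first of the following exact sequences to the second:
$$0\to A_c(Y',\log E')\to A(\bar M,\log E')\to A(Q)\to0,$$
$$0\to A_c(Y,\log E)\to A(\bar Y,\log E)\to A(\Sigma)\to0.$$
It therefore suffices to show that
$$a^*-b^*:H^{n-q}_c\big(Y',\Omega^{n-p}(\log E')\big)\to H^{n-q}_c\big(Y,\Omega^{n-p}(\log E)\big) \tag{7}$$
is bijective for all $p,q$.

Pullback by the modification $b:Y\to Y'$ preserves the Serre pairings. By (D3), it is an isomorphism $H^{p,q}(Y',E')\to\mathcal H^{p,q}$, and it is topological by the open mapping theorem. Hence $b^*$ in (7) is bijective.

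Let $\beta$ represent a class in the source of (7), and let $\alpha$ represent a class in $\mathcal H^{p,q}$. Since $\mu a=\rho$ and $\mu|_{Y'}=\gamma\rho'$, a change of variables and Lemma 3.1 give
$$\langle\alpha,a^*\beta\rangle=\int_{Y'\setminus D}\mu^*\alpha\wedge\beta=\int_{S\setminus\gamma^{-1}(0)}\gamma^*\alpha\wedge\beta=\langle T\alpha,b^*\beta\rangle .$$
Thus (7) equals $(T^t-1)b^*$, where $T^t$ is the transpose of $T$. This is bijective by Proposition 3.2.

**The third map.** By (4), it suffices to show that
$$a^*-b^*:H^{p,q}(\bar M,D)\to H^{p,q}(\bar Y,E) \tag{8}$$
is bijective. Since $b(\bar Y)$ lies in the open manifold $M$, the formula $b^*(a^*)^{-1}$ defines a map
$$T':\mathcal H^{p,q}\to H^{p,q}(\bar Y,E).$$
Let $\mathrm{res}$ be the restriction map in the opposite direction. Then $T=\mathrm{res}\circ T'$, and (8) equals $(1-T'\circ\mathrm{res})\,a^*$.

The map $a^*$ is bijective by (D3). By Proposition 3.2, the map $1-T'\circ\mathrm{res}$ has the inverse $1+T'(1-T)^{-1}\mathrm{res}$. So (8) is bijective.

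The remaining assertions follow from Lemma 4.1 and the properties of mixed Hodge complexes recalled above. ∎

Theorem A now follows from Theorem 4.2, Lemmas 2.1 and 2.2, and (Z1). ∎

## 5. Proofs of Corollary B and Theorem C

### Proof of Corollary B

Let $f:Z\to X$ have finite fibres. We may assume that $Z$ is connected and $\dim Z\ge3$.

Cover $X$ by finitely many small open sets $U_i$ such that $f^{-1}(U_i)$ carries a strictly psh function $\psi_i$. Choose a subordinate partition of unity $\chi_i$, and put $\psi=\sum(\chi_i\circ f)\psi_i$. The Levi form of $\psi$ is positive on $\ker df$.

Let $t$ be a small regular value of $r\circ f$. The Levi form of $r\circ f$ is semipositive with kernel $\ker df$. So for small $\epsilon>0$, the function $r\circ f+\epsilon\psi$ is strictly psh near $\{r\circ f=t\}$. Its nearby level set is a compact strongly pseudoconvex hypersurface, possibly empty or disconnected. It is dual to $f^*[\Sigma]\in H^1(Z,\mathbb Z)$.

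If $f^*[\Sigma]\neq0$, some component of this hypersurface is nonseparating, and Theorem A applies.

If $f^*[\Sigma]=0$, then $f$ lifts to $\tilde X$. After a deck translation, the image of the lift lies in some $S_m$. As $S$ is Stein, it lies in a fibre of the modification $\pi_m$, so it is Moishezon. Then $Z$ is Moishezon too, and it satisfies the $\partial\bar\partial$-lemma by [DGMS]. ∎

### Proof of Theorem C(1)

Purity of the vertex does not depend on the resolution. Indeed, suppose that a resolution $V'$ dominates a resolution $V$, with central fibres $G'$ and $G$. With the compactifications of §3, there is an exact Mayer–Vietoris sequence of mixed Hodge structures
$$0\to H^k(V^c)\to H^k(V'^c)\oplus H^k(G)\to H^k(G')\to0 .$$
Hence $W_{k-1}H^k(G)\cong W_{k-1}H^k(G')$. Since $G$ is compact, $H^k(G)$ is pure exactly when this subspace vanishes.

By Lemma 2.2, we may assume that $(X,\Sigma)$ is normalized. If the vertex is pure, then $D$, $E$ and $E'$ all have pure cohomology.

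The $k$-th cohomology of the last term in (5) is $H^{k+1}_{E'}(M)$. This is dual to $H^{2n-k-1}(E')(n)$, so it is pure of weight $k+1$. Therefore $H^k(\Lambda_M)$ has weights in $\{k,k+1\}$, and so does $H^k(\Lambda_Y)$. By (6), $H^k(X)$ has weights in $\{k-1,k,k+1\}$.

Checking on the weight-graded pieces of $H^k(X)$, we obtain
$$F^p\cap\bar F^q=0\ \text{ if }p+q>k+1,\qquad F^{p+1}+\bar F^{q+1}=H^k(X)\ \text{ if }p+q<k-1 .$$
So $\mathrm{Gr}_F^p\mathrm{Gr}_{\bar F}^qH^k(X)=0$ unless $|p+q-k|\le1$. By (Z1) and (Z2), every zigzag has length one or three. ∎

### Proof of Theorem C(2)

For a Kato manifold $X$ the filling is a ball, so the vertex is smooth. Apply §§3–4 to the normalized manifold $X'$ of Lemma 2.1.

The complexes $N(\bar M,D)$ and $N(\bar Y,E)$ both compute $H^*(\bar S,0)=0$. By (4),
$$H^k(\Lambda_Y)=H^k(\bar S\setminus0),\qquad H^k(\Lambda_M)=H^k(\bar M\setminus E').$$
The first group vanishes for $1\le k\le2n-2$. So (6) gives $H^k(X')\cong H^k(\Lambda_M)$ for $2\le k\le2n-2$.

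Now $\bar M\setminus E'$ is the smooth manifold $\bar S_1$ with one interior point removed. Hence the composite
$$H^k(\bar S_1)\to H^k(\bar M)\to H^k(D)\to H^k(\Lambda_M)$$
is surjective for $k\le2n-2$. Since $H^k(D)$ is pure, so is $H^k(X')$ for $2\le k\le2n-2$. By Lemma 2.2 and (Z2), the same holds for $X$. The groups $H^0$ and $H^{2n}$ are always pure.

By [Per],
$$h^{0,1}=h^{n,n-1}=1,\qquad h^{1,0}=h^{n-1,n}=0 .$$
Thus $H^1(X)$ and $H^{2n-1}(X)$ are one-dimensional, with $F^1H^1=0$ and $F^nH^{2n-1}=H^{2n-1}$. So the only zigzags other than dots are $(0,0;1)$ and $(n,n;2n-1)$, each with multiplicity one. Their shapes are
$$(0,1)\xrightarrow{\partial}(1,1)\xleftarrow{\bar\partial}(1,0),\qquad (n-1,n)\xleftarrow{\bar\partial}(n-1,n-1)\xrightarrow{\partial}(n,n-1).$$

The first contributes to Dolbeault cohomology in bidegree $(0,1)$ and to Bott–Chern cohomology in bidegree $(1,1)$. The second contributes to Dolbeault cohomology in bidegree $(n,n-1)$ and to Bott–Chern cohomology in bidegrees $(n,n-1)$ and $(n-1,n)$. Dots contribute equally to both theories, and squares to neither. The formulas follow. ∎

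## 6. Proof of Theorem D

### A contraction of a cone

Choose an ample line bundle $\mathcal L$ on $Z$ whose section ring is generated in degree one, and a nonzero section $\sigma$ of $\mathcal L$. Put
$$\mathcal R=\bigoplus_{i,j\ge0}H^0(Z,\mathcal L^{i+j})\,u^iv^j,\qquad C=\operatorname{Spec}\mathcal R .$$
Then $C$ is the normal affine cone over $Z\times\mathbb P^1$. It has dimension $n$ and is smooth outside its apex $0$. Embed it by a basis $z_1,\dots,z_l$ of the degree-one part of $\mathcal R$, and let $\mathfrak m=(z_1,\dots,z_l)$.

Define $\gamma:C\to C$ by
$$\gamma^*(fu^iv^j)=f\cdot(\sigma^2u^2v)^i(\sigma uv)^j .$$
The right side lies in $\mathcal R$, in degree $3i+2j$. In particular, $|\gamma(z)|=O(|z|^2)$ near $0$.

Put $U=\sigma u$, $V=\sigma v$ and $h=UV$. The open set $\{h\ne0\}$ is $\{\sigma\neq0\}\times(\mathbb C^*)^2$, and on it $\gamma$ is the automorphism
$$(y,U,V)\mapsto(y,U^2V,UV). \tag{9}$$
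For $f\in H^0(Z,\mathcal L)$ we have $\gamma^*(fu)=h\cdot fu$ and $\gamma^*(fv)^2=h\cdot f^2uv$. So $\gamma$ maps $\{h=0\}=\{\gamma^*h=0\}$ to $0$.

### Factoring the contraction

By (9), $\gamma^*$ is an automorphism of $\mathcal R[1/h]$. The ring $\mathcal R'=(\gamma^*)^{-1}\mathcal R$ contains $\mathcal R$ and is generated by the elements $g_i=(\gamma^*)^{-1}z_i$.

Choose $k\geq1$ with all $h^kg_i\in\mathfrak m$. By the Nullstellensatz, $\mathfrak m^e\mathcal R'\subset h^k\mathcal R'$ for some $e\geq1$. The ideal
$$I=(h^k,h^kg_1,\dots,h^kg_l)+\mathfrak m^e$$
is $\mathfrak m$-primary, and $\mathcal R[I/h^k]=\mathcal R'$. Thus $\gamma=\pi\iota$, where $\pi:\hat C\to C$ is the blow-up of $I$ and $\iota:C\to\hat C$ is an open embedding.

All singular points of $\hat C$ other than $\iota(0)$ lie in $\pi^{-1}(0)\setminus\iota(C)$. Resolve them by blow-ups over that set, keeping the same notation.

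Write $B_\varepsilon=C\cap\{|z|<\varepsilon\}$. For small $\varepsilon$ we have $\gamma(\bar B_\varepsilon)\subset B_{\varepsilon/2}$. Glue the two boundary components of
$$Q=\pi^{-1}(\bar B_\varepsilon)\setminus\iota(B_\varepsilon)$$
by $\iota\pi$. The result is a compact complex manifold $X$ with a GSPH. Its vertex is $(C,0)$, which is pure.

### The lcK metric

We adapt Brunella's construction [Br]. Since $\pi$ is a composition of blow-ups over $0$, there is a Kähler form $\hat\omega$ on $\pi^{-1}(B_1)$ that equals $i\partial\bar\partial\varphi$ on $B_1\setminus0$, for some smooth function $\varphi$.

Near $0$, write $\iota^*\hat\omega=i\partial\bar\partial\psi$, where $\psi$ is the restriction of a smooth strictly psh function on a neighbourhood of $0$ in $\mathbb C^l$. After subtracting a pluriharmonic polynomial, we have $\psi(0)=0$ and $\psi\ge2c|z|^2$ near $0$, for some $c>0$.

Replace $\psi$ by a regularized maximum of $\psi$ and $c|z|^2+t$, with $t>0$ small. This changes $\hat\omega$ by $i\partial\bar\partial$ of a compactly supported function, and we adjust $\varphi$ accordingly. Now fix $\varepsilon$ so small that $\iota^*\hat\omega=c\,i\partial\bar\partial|z|^2$ near $\bar B_\varepsilon$.

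On $\{|z|\ge\varepsilon/2\}$, replace $\varphi$ by a regularized maximum of $\varphi$ and $c'(|z|^2-\varepsilon^2/2)$. For large $c'$, this changes nothing near $|z|=\varepsilon/2$, and it gives $\hat\omega=c'\,i\partial\bar\partial|z|^2$ near $|z|=\varepsilon$. It does not affect $\hat\omega$ near $\iota(\bar B_\varepsilon)$.

The gluing map is now a homothety of $\hat\omega$. So the infinite cyclic cover of $X$ has a Kähler metric on which the deck group acts by homotheties. Hence $X$ is lcK.

### Bimeromorphic type

The projection $C\dashrightarrow Z$ is $\gamma$-invariant, so it induces a dominant meromorphic map $X\dashrightarrow Z$. Therefore $h^{p,0}(X)\ge h^{p,0}(Z)$. These numbers are bimeromorphic invariants, and they vanish on Kato manifolds for $p>0$ [Per]. This proves the last assertion of Theorem D.

For $y\in Z$ with $\sigma(y)\neq0$, the cone over $\{y\}\times\mathbb P^1$ is a $\gamma$-invariant plane $\Pi_y\subset C$. Its strict transform in $\hat C$ meets $\iota(C)$ in $\iota(\Pi_y)$. Resolving this strict transform and gluing gives a possibly nonminimal Kato surface $F_y$, with the noninvertible germ $(U^2V,UV)$.

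There are generically injective holomorphic maps $F_y\to X$, and their images cover a dense subset of $X$. Each $F_y$ has fundamental group $\mathbb Z$ and contains a cycle of rational curves that generates a subgroup of finite index [Ka1, Dl]. Since $b_1(F_y)$ is odd, $X$ is not Kähler.

Suppose that $X$ is bimeromorphic to a compact manifold $X_1$ whose universal cover carries a strictly psh function. For suitable $y$, we obtain a nonconstant holomorphic map from a blow-up $\hat F$ of $F_y$ to $X_1$.

By the maximum principle, $X_1$ contains no rational curves. So the cycle of rational curves in $\hat F$ maps to a point, and $\pi_1(\hat F)$ has finite image in $\pi_1(X_1)$. A finite cover of $\hat F$ then lifts to the universal cover of $X_1$. By the maximum principle again, the lift is constant, which is a contradiction.

Both lcK manifolds with potential and Oeljeklaus–Toma manifolds have a strictly psh function on their universal cover. This completes the proof. ∎
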